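\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ST}{{\mathcal S}^{\mathbb T}}
\newcommand{\be}{{\mathbf e}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ve}{Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Genus 0 characteristic numbers and the size of a discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

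\begin{abstract}
The genus $0$ characteristic numbers of $\CC P^2$ count rational curves
through given points and tangent to given non-singular curves. A
correspondence theorem of Bertrand, Brugall\'e and Mikhalkin expresses them
as weighted counts of tropical curves.

We give a short algebraic proof of this theorem, for constraints of all
degrees. It rests on a product formula for the non-Archimedean absolute value
of a discriminant. The three factors of this formula give the three terms in
the weight of a tropical tangency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The enumeration of plane curves with tangency conditions goes back to Chasles,
Maillard, Zeuthen and Schubert. For rational curves of any degree it was
carried out by Pandharipande \cite{Pan}, and related to descendant invariants
by Graber, Kock and Pandharipande \cite{GKP}. Bertrand, Brugall\'e and
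Mikhalkin gave a tropical solution in \cite{BBM}, extending the
correspondence theorems of \cite{Mik} and \cite{NS} from incidences to
tangencies. The purpose of this note is to prove their correspondence theorem
in a simpler way.

We first recall the problem. Fix $d\ge 1$, put $n=3d-1$, and fix
$0\le k\le n$ and positive integers $d_1,\ldots,d_{n-k}$. Take $k$ general
points and $n-k$ general curves of degrees $d_1,\ldots,d_{n-k}$ in $\CC P^2$.
The characteristic number $N_{d,0}(k;d_1,\ldots,d_{n-k})$ counts the
isomorphism classes of maps $\phi:\CC P^1\to\CC P^2$ of degree $d$ which meet
the points and are tangent to the curves, each with weight $1/|\Aut(\phi)|$.
Here $\phi$ is tangent to a curve if the pull-back of the equation of this
curve has a multiple root.

\begin{exa}
Four conics pass through three general points and touch two general lines,
so $N_{2,0}(3;1,1)=4$. Chasles' number is $N_{2,0}(0;2,2,2,2,2)=3264$.
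\end{exa}

The Correspondence Theorem \cite[Theorem 3.8]{BBM}, which is Theorem
\ref{main} below, writes these numbers as sums over tropical curves. Its
delicate point is the weight attached to a tangency. The proof in \cite{BBM}
introduces phase-tropical curves and establishes a compactness theorem and a
realization theorem for them. It then computes the weight separately for each
shape of tangency, using coamoebas, the logarithmic Gauss map, and the Euler
characteristic of a fiber product.

We replace these steps by Hensel's lemma and one identity. Work over a
non-Archimedean field, and let $\phi=[X_0:X_1:X_2]$ be a rational curve with
trivalent tropicalization $f:C\to\RR^2$. Let $F$ be the equation of a
constraint with tropicalization $L$, and put $P=F(X_0,X_1,X_2)$. When $f$ is
transverse to $L$, we show that
\[
|\Disc P|\;=\;\mathrm{const}\cdot\prod_{\eta\in\Ve(L)}|D_{\hat\eta}|\;\cdot
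\prod_{v\in\Ve(C)}|P|_v\;\cdot\;\prod_{j=0}^{n}|P(c_j)|^{-1}.
\]
Here $D_{\hat\eta}=0$ is the condition that $\phi$ passes through a certain
point lying over $\eta$, $|\cdot|_v$ is a Gauss norm, and the $c_j$ are the
roots of $X_0X_1X_2$. The weight of a tangency is the change of slope of
$\log|\Disc P|$ when $f$ moves across it. It can therefore be read off factor
by factor from the transverse positions on both sides, and the shape of the
tangency never has to be examined.

Several ideas are borrowed. Writing rational curves explicitly in terms of
their punctures, and counting them in their moduli space, follows Speyer
\cite{Spe}, Gross \cite{Gro} and Tyomkin \cite{Tyo}. Our final count is an
easy case of the lifting theorems of Osserman--Payne \cite{OP} and Rabinoff
\cite{Rab}. The identity above is modeled on the expression
$\mathrm{ev}^*L\cdot(\mathrm{ev}^*L+\psi)$ for the class of a tangency
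condition (see \cite{GKP}), and on the fact that the stable self-intersection
of a tropical curve consists of its vertices \cite{RST}. Esterov \cite{Est}
derives correspondence theorems for singular curves from discriminants, and
Ilten and Len \cite{IL} tropicalize the dual of a plane curve, which is the
case $d=1$ of the hypersurface studied here. Related tropical counts, with
other conditions, concern descendants \cite{MR,BM} and tangencies at
prescribed points \cite{SS}. We know of no earlier proof of Theorem
\ref{main} besides the original one.

\vspace{1ex}
The paper is organized as follows. Section \ref{sec:trop} fixes the tropical
vocabulary, and the theorem is stated in Section \ref{sec:tang}. Section
\ref{sec:gen} contains the two general position arguments, tropical and
algebraic. In Section \ref{sec:val} we parameterize the curves with a given
tropicalization. The product formula and the theorem are proved in Section
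\ref{sec:proof}.

No result of \cite{BBM} is used in the proofs. We do not discuss the variant
for immersed constraints \cite[Section 3.3]{BBM}, nor the combinatorial
passage from Theorem \ref{main} to floor diagrams \cite[Section 8]{BBM}.

\section{Tropical curves and morphisms}\label{sec:trop}

\subsection{Rational tropical morphisms}
A \emph{rational tropical curve} $C$ is a complete metric tree with finitely
many edges, all of whose vertices have valence at least $3$. Its unbounded
edges are its \emph{ends}; the line $\RR$ is allowed and has two ends. A
\emph{tropical morphism} $f:C\to\RR^2$ is a continuous map, affine on each
edge with slope in $\ZZ^2$, such that the outgoing slopes at each vertex sum
to zero. The slope along an edge $e$ is written $w_eu_e$, where $u_e$ is
primitive and $w_e\ge0$ is the \emph{weight} of $e$. The morphism is
\emph{minimal} if no weight is zero. Morphisms are considered up to isometry
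of the source, and $\Aut(f)$ is the group of isometries of $C$ preserving $f$.

Put $\be_0=(1,1)$, $\be_1=(-1,0)$ and $\be_2=(0,-1)$. The outgoing slope of
an end can be uniquely written $\sum k_i\be_i$ with $\min k_i=0$. These slopes
sum to zero, so the sum of $k_i$ over all ends does not depend on $i$. This
sum is the \emph{degree} of $f$. A minimal morphism of degree $d$ thus has at
most $3d$ ends, with equality exactly when it has $d$ ends of each slope
$\be_i$.

The \emph{combinatorial type} $\alpha$ of $f$ is its tree together with the
slopes. Minimal morphisms of degree $d$ have finitely many types, since the
slopes of the ends determine the others. The morphisms of type $\alpha$, on a
fixed underlying tree, form an open cone $\M_\alpha$. Its integral coordinates
are the image of one vertex and the lengths of the bounded edges. (If $C=\RR$,
then $\M_\alpha=\RR^2/\RR u_e$.) A tree with $s\ge3$ ends has at most $s-3$
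bounded edges. So for minimal morphisms of degree $d$ we have
\[ \dim\M_\alpha\le n, \]
with equality exactly when $C$ is trivalent with $3d$ ends. We then call
$\alpha$ \emph{maximal}.

\subsection{Non-singular tropical cycles}
A \emph{non-singular tropical cycle} $L$ of degree $\delta$ is the corner
locus of a function
\begin{equation}\label{troppol}
(x,y)\longmapsto\max_m\,(\gamma_m+m_1x+m_2y),\qquad
m\in\ZZ_{\ge0}^3,\quad m_0+m_1+m_2=\delta,
\end{equation}
with $\gamma_m\in\RR$, whose dual subdivision consists of triangles of area
$\frac12$. It has $\delta^2$ vertices. At a vertex exactly three terms of
\eqref{troppol} are maximal, and their exponents $(m_1,m_2)$ form an affine
basis of $\ZZ^2$. Inside an edge exactly two terms are maximal, and their
exponents differ by a primitive vector. No edge of $L$ is a whole line.

\section{Tangencies}\label{sec:tang}

The notions of pretangency and of multiplicity below are those of
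\cite[Section 3]{BBM}.

\subsection{Pretangency and weights}
\begin{defi}
A tropical morphism $f:C\to\RR^2$ is \emph{pretangent} to $L$ if $f(C)$
contains a vertex of $L$, or if $f$ sends a vertex of $C$ into $L$.
\end{defi}

\begin{rem}\label{overlap}
If $f$ sends an interval of an edge $e$ into $L$, then $f$ is pretangent to
$L$. This is clear if $e$ is contracted. Otherwise $f(e)$ overlaps an edge of
$L$, and an endpoint of the overlap is a vertex of $L$ or the image of a
vertex of $C$.
\end{rem}

For a point $p\in\RR^2$ which is not the image of a vertex of $C$, set
\[ w_p=\sum_{e\,:\;p\in f(e)}w_e. \]
If no vertex of $C$ is sent to a vertex of $L$, set
\begin{equation}\label{wL}
w_L=\sum_{\eta\in\Ve(L)}w_\eta\;+\;\mu\;-\;\lambda,
\end{equation}
where $\mu$ is the number of vertices of $C$ sent into $L$, and $\lambda$ is
the number of ends of $C$ sent into $L$ from some point on. In particular
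$\lambda$ counts an end which enters $L$ at a vertex of $L$ and stays there,
in accordance with the second expression of $w_L$ in
\cite[Section 3.2]{BBM}.

\begin{exa}
Let $f$ be a tropical line. If its only pretangency with $L$ is that one end
covers a bounded edge of $L$, then $w_L=2$; compare \cite[Theorem 1.1]{IL}. If
$L$ is another line and two ends overlap, then $w_L$ is $1+0-1$ or $0+1-1$.
Both vanish, as they should, since distinct lines are never tangent.
\end{exa}

\subsection{Correspondence}
Let $\cP$ be a set of $k$ points of $\RR^2$, and let $\cL$ be a set of
non-singular tropical cycles of degrees $d_1,\ldots,d_{n-k}$. A morphism
\emph{satisfies} $p\in\cP$ if it passes through $p$, and \emph{satisfies}
$L\in\cL$ if it is pretangent to $L$. Let $\ST=\ST(d,\cP,\cL)$ be the set of
minimal rational tropical morphisms of degree $d$ satisfying all $n$
constraints.

\begin{defi}\label{def:gen}
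The configuration $(\cP,\cL)$ is \emph{generic} if every $f\in\ST$, of type
$\alpha$, has the following properties.
\begin{itemize}
\item[(G1)] The type $\alpha$ is maximal, and no vertex of $C$ is sent to a
point of $\cP$ or to a vertex of a cycle of $\cL$.
\item[(G2)] For each $q\in\cP\cup\cL$, the elements of $\M_\alpha$ satisfying
$q$ form, near $f$, an affine hyperplane $\Lambda_q$ of rational slope.
\item[(G3)] These $n$ hyperplanes meet only at $f$.
\end{itemize}
\end{defi}

These are the properties of generic configurations on which the definition of
multiplicity in \cite[Section 3.2]{BBM} is based. So Theorem \ref{main} covers
every configuration allowed there. The next statement is proved in Section
\ref{sec:gen}.

\begin{prop}\label{tropgen}
Generic configurations contain a dense open subset of the space of all
configurations. If $(\cP,\cL)$ is generic, then $\ST$ is finite.
\end{prop}

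Let $\ell_q=0$ be an affine equation of $\Lambda_q$ whose linear part
$\omega_q\in\ZZ^n$ is primitive. The \emph{multiplicity} of $f\in\ST$ is
\[
\mu_{(\cP,\cL)}(f)=\frac{|\det(\omega_q)_{q\in\cP\cup\cL}|}{|\Aut(f)|}
\prod_{q\in\cP\cup\cL}w_q .
\]

\begin{thm}[Correspondence Theorem, Bertrand--Brugall\'e--Mikhalkin]
\label{main}
For every generic configuration $(\cP,\cL)$,
\[
N_{d,0}(k;d_1,\ldots,d_{n-k})=\sum_{f\in\ST(d,\cP,\cL)}\mu_{(\cP,\cL)}(f).
\]
\end{thm}

More precisely, we show in Section \ref{sec:end} that $\mu_{(\cP,\cL)}(f)$ is
the number of algebraic solutions with tropicalization $f$.

\section{Generic configurations of constraints}\label{sec:gen}

\subsection{Tropical constraints}
\begin{proof}[Proof of Proposition \ref{tropgen}]
Fix the dual subdivisions of the cycles. The coordinates of the points and the
coefficients $\gamma_m$ then range over an open subset of a vector space $W$.
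Let $\eta$ denote a point of $\cP$ or a vertex of a cycle of $\cL$. It is a
surjective linear function $W\to\RR^2$ involving the parameters of only one
constraint.

A morphism $f$ satisfies a constraint through one or more \emph{incidences}:
an edge of $C$ passes through some $\eta$, or a vertex of $C$ is sent to an
edge of a cycle. Each incidence implies a linear equation
\begin{equation}\label{inc}
\det(u,f(v))=\det(u,\eta),
\end{equation}
where $u$ is the primitive direction of the edge concerned and $v$ is a vertex
of $C$ (any point if $C=\RR$). The condition $f(v)=\eta$ amounts to two such
equations, with $u=\be_1$ and $u=\be_2$. Over all types, only finitely many
systems can be formed from these equations. For each system, the parameters
for which it has a solution in the vector space spanned by $\M_\alpha$ form a
subspace of $W$. Take $(\cP,\cL)$ outside those subspaces which are proper.

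Let $f\in\ST$ have type $\alpha$. The system of all the equations above which
hold for $f$ is then solvable for every parameter in $W$. Choose one incidence
for each constraint $q$, and write its equation as $a_q(f)=b_q$. The linear
forms $b_q$ on $W$ are non-zero and involve disjoint sets of variables, so
they are independent. Hence the $n$ forms $a_q$ are independent. Thus $\alpha$
is maximal and the $a_q$ are a basis of the linear forms on $\M_\alpha$.

Let $a(f)=b$ be another equation of the system concerning $q$, and write
$a=\sum_{q'}t_{q'}a_{q'}$. Then $b=\sum_{q'}t_{q'}b_{q'}$ on $W$, so
$t_{q'}=0$ for $q'\ne q$. All the equations concerning $q$ are therefore
proportional. This excludes $f(v)=\eta$, and proves (G1). Each incidence now
takes place in the interior of an edge, so near $f$ it persists exactly along
the hyperplane \eqref{inc}. No new incidence appears near $f$. This proves
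(G2), and (G3) is the independence of the $a_q$.

Finally, for any generic configuration, each element of $\ST$ is the only
common point of $n$ hyperplanes from the finite list \eqref{inc}. So $\ST$ is
finite.
\end{proof}

\subsection{Algebraic constraints}
Let $K$ be an algebraically closed field containing $\CC$. Characteristic
numbers are the same over $K$ as over $\CC$. Let $V$ be the space of triples
$X=(X_0,X_1,X_2)$ of binary forms of degree $d$, so that $\dim V=n+4$. A
triple without common root defines a map $\phi:\PP^1\to\PP^2$ of degree $d$.
The isomorphism classes of such maps are the $GL_2$-orbits of these triples,
and these orbits have dimension $4$.

For a point $\hat p=(x,y)\in K^2$ and for a ternary form $F$, put
\[
D_{\hat p}(X)=\Res(X_1-xX_0,\;X_2-yX_0),\qquad D_F(X)=\Disc F(X),
\]
where the discriminant of a linear form is $1$. These polynomials vanish when
$\phi$ passes through $\hat p$, respectively when $\phi$ is tangent to
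$\{F=0\}$. We use the following classical facts (see
\cite[Chapter 12]{GKZ}). The resultant of two binary forms is irreducible, and
so is the discriminant in degree at least $2$. At a form with one double root
$\zeta$ and all other roots simple, the differential of the discriminant is a
non-zero multiple of evaluation at $\zeta$.

Let $V^\circ\subset V$ be the dense open set where $X_0X_1X_2$ has $3d$
distinct roots and $\phi$ is an immersion. Such a $\phi$ is birational onto
its image, since $\PP^1$ has no unramified cover, and so $\Aut(\phi)$ is
trivial.

\begin{prop}\label{alggen}
For $n$ general constraints $\hat q$, every triple $X$ without common root at
which all $D_{\hat q}$ vanish lies in $V^\circ$, and the differentials of the
$D_{\hat q}$ at $X$ are independent.
\end{prop}
\begin{proof}
For a fixed $X$ without common root, $D_{\hat q}(X)$ is a non-zero polynomial
in $\hat q$; for curves this is Bertini's theorem. We claim that it is
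square-free if $X\in V^\circ$.

For points, its zero set is the irreducible curve $\phi(\PP^1)\cap K^2$. For
general $x$ it has degree at most $d$ in $y$ and $d$ distinct roots, so it is
not a proper power. For curves with $d=1$, it is the discriminant composed
with the linear surjection $F\mapsto F(X)$. For curves with $d\ge2$, the forms
$F$ such that $F(X)$ vanishes twice at a given point of $\PP^1$ form a
subspace of codimension $2$. So the zero set is the image of a vector bundle
over $\PP^1$, and is irreducible. Take for $F$ the product of a general tangent
line of $\phi(\PP^1)$ and a general form. The curve has finitely many flexes
and bitangents, so $F(X)$ has one double root and its other roots are simple.
The differential at $F$ is therefore non-zero. The claim follows.

Let $\hat W$ be the affine space of configurations. Let $Z$ be the set of
pairs made of a triple without common root and a configuration, for which all
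$D_{\hat q}(X)$ vanish. Let $Z^\circ\subset Z$ be the open set where
$X\in V^\circ$ and $\partial D_{\hat q}/\partial\hat q\neq0$ for every
$\hat q$. Along $Z^\circ$ the $n$ equations have independent differentials.
Projecting to $V$ and using the claim, we get
$\dim(Z\setminus Z^\circ)\le\dim\hat W+3$. The fibers of $Z\setminus Z^\circ$
over $\hat W$ are unions of $4$-dimensional orbits, so the general fiber is
empty. By generic smoothness, a general configuration is a regular value of
$Z^\circ\to\hat W$. This is the required independence.
\end{proof}

\section{Valuations and tropicalization}\label{sec:val}

\subsection{Two standard facts}
From now on $K$ is the field of Hahn series with complex coefficients and real
exponents. It is algebraically closed, and complete for a non-Archimedean
absolute value with $|K^*|=\RR_{>0}$. Its valuation ring $R$ has residue field
$\CC$. We write $\Log(\xi_1,\ldots,\xi_r)=(\log|\xi_1|,\ldots,\log|\xi_r|)$.
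A non-zero Laurent polynomial $D=\sum a_\omega\xi^\omega$ defines the convex
function $\tau_D=\max_\omega(\log|a_\omega|+\langle\omega,\cdot\rangle)$ on
$\RR^r$.

\vspace{1ex}\noindent
\textbf{Kapranov's theorem} \cite[Theorem 3.1.3]{MS}. \emph{The corner locus
of $\tau_D$ is the image under $\Log$ of the zeros of $D$ in $(K^*)^r$.}
Outside this locus one term dominates, so $\log|D(\xi)|=\tau_D(\Log\xi)$.

\vspace{1ex}\noindent
\textbf{Hensel's lemma.} \emph{Consider $r$ Laurent polynomials in $r$
variables over $R$, whose reductions have finitely many common zeros in
$(\CC^*)^r$. Then the polynomials have the same number of common zeros in
$\Log^{-1}(0)$, both numbers being counted with multiplicity.}

Indeed, at a zero of the reductions, the local ring of the scheme they define
is flat over $R$, being a relative complete intersection. It is finite over
$R$, since $R$ is Henselian \cite[11.3.8 and 18.5.11]{EGA}. So it is free, and
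its two fibers have the same length.

\subsection{The tropicalization of a rational curve}
We recall a standard construction (see \cite{Spe,Gro}). Suppose that
$X_0X_1X_2$ has $3d$ distinct roots $c_0,\ldots,c_n$, called the
\emph{punctures}. Choose a coordinate $z$ in which $c_0=\infty$ is a root of
$X_0$. A binary form $Q$ of degree $\nu$ is viewed as a polynomial in $z$, and
$Q(c_0)$ means its coefficient of $z^\nu$.

A closed disk $B=B(c,\rho)\subset K$ with $\rho>0$ defines an absolute value
on $K(z)$, its \emph{Gauss norm}, by
$|\sum b_i(z-c)^i|_B=\max|b_i|\rho^i$. In particular
$|z-\zeta|_B=\max(|c-\zeta|,\rho)$. So $\log|Q|_B$ is a piecewise affine
function of $\log\rho$, whose right derivative is the number of roots of $Q$
in $B$.

The disks containing at least one of $c_1,\ldots,c_n$ form a tree $C$ under
inclusion, with lengths measured by $\log\rho$. Its vertices are the disks
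$B(c_i,|c_i-c_j|)$, and its ends correspond to the punctures. Put
\[ f(B)=\bigl(\log|X_1/X_0|_B,\ \log|X_2/X_0|_B\bigr). \]
Numbers of roots add up at each vertex, so $f$ is a tropical morphism. The end
at a root of $X_i$ has slope $\be_i$, so $f$ has degree $d$; it may contract
bounded edges. We call $f$ the \emph{tropicalization} of $\phi$. It does not
depend on $z$, as $C$ is the subtree of the Berkovich line spanned by the
punctures.

If $\zeta\in K$ is not a puncture, put
$\rho_\zeta=\min_{j\ge1}|\zeta-c_j|$ and $B_\zeta=B(\zeta,\rho_\zeta)\in C$.
Then $|\zeta-c_j|=|z-c_j|_{B_\zeta}$ for all $j\ge1$, whence
\begin{equation}\label{retract}
|X_i(\zeta)|=|X_i|_{B_\zeta}\qquad\text{and}\qquad
\Log\phi(\zeta)=f(B_\zeta).
\end{equation}

\subsection{Curves with a given tropicalization}\label{sec:chart}
Let $\alpha$ be a maximal type. Give the number $0$ to an end of slope
$\be_0$, draw the tree in the plane hanging from this end, and number the
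other ends $1,\ldots,n$ from left to right. Let $v_j$ be the vertex where the
upward paths from the ends $j$ and $j+1$ merge. The list
$v_1,\ldots,v_{n-1}$ contains each vertex once. Given
$\xi=(A_1,A_2,r_2,\ldots,r_{n-1})\in(K^*)^n$, put $A_0=r_1=1$ and
\[
c_j=r_1+\cdots+r_{j-1},\qquad X_i=A_i\prod_j(z-c_j),
\]
the product being over the ends $j\ge1$ of slope $\be_i$. This defines a map
$\phi_\xi$, and makes each $D_{\hat q}$ a polynomial in $\xi$. Let
$\Omega\subset\RR^n$ be the set of values of $\Log\xi$ for which
$|r_i|>|r_j|$ whenever $v_i$ is above $v_j$.

\begin{lemma}\label{chart}
An element of $GL_n(\ZZ)$ identifies $\Omega$ with $\M_\alpha$ so that
$\phi_\xi$ has tropicalization $\Log\xi$. For $f\in\M_\alpha$, the fiber
$\Log^{-1}(f)$ is in bijection with the isomorphism classes of maps $\phi$
equipped with an isomorphism between their tropicalization and $f$. The
quantities $\log|X_i|_v$ for $v\in\Ve(C)$, and $\log|X_i(c_j)|$ when finite,
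are integral linear functions on $\M_\alpha$.
\end{lemma}
\begin{proof}
For $1\le i<j$, the paths from the ends $i$ and $j$ merge at one of
$v_i,\ldots,v_{j-1}$, say $v_h$, and the others lie below $v_h$. So over
$\Omega$ we have $|c_j-c_i|=|r_i+\cdots+r_{j-1}|=|r_h|$. Hence the punctures
are distinct and the tree of disks is the given tree, with
$v_j=B(c_j,|r_j|)$. Each $|z-c_j|_v$ is also equal to some $|r_h|$, with $h$
determined by the tree. This gives the last assertion.

The length of a bounded edge is the difference of the values $\log|r_j|$ at
its two vertices. Since $r_1=1$, the lengths and the $\log|r_j|$ are integral
combinations of each other. Moreover $f(v_1)$ is $\Log(A_1,A_2)$ plus an
integral combination of the $\log|r_j|$. This gives the first assertion.

An isomorphism from the tropicalization of $\phi$ to $f$ numbers the
punctures, and is determined by this numbering. There is then a unique
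coordinate with $(c_0,c_1,c_2)=(\infty,0,1)$, and a unique scaling of $X$ with
$A_0=1$. This determines $\xi$. The vertex $v_j$ is the disk $B(c_j,|r_j|)$,
so $\Log\xi$ lies in $\Omega$ and equals $f$.
\end{proof}

Note that multiplying $A_i$ by $s$ translates $f$ by $\log|s|$ along the
$i$th axis.

\section{Tangency conditions over a valued field}\label{sec:proof}

Let $\alpha$ be maximal, let $f\in\M_\alpha$, and let $\Lambda=\{\ell=0\}$ be
a hyperplane through $f$, where $\ell$ has primitive integral linear part. We
say that a function $\tau$ \emph{has weight $w$ along $\Lambda$} if
$\tau-w\max(0,\ell)$ is affine near $f$. This does not depend on the sign of
$\ell$, and weights add when functions are added. We write $\tau_{\hat q}$ for
$\tau_{D_{\hat q}}$, and we compute the weight of this function for both kinds
of constraints.

\subsection{Points}
\begin{lemma}\label{point}
Let $\hat p=(x,y)\in(K^*)^2$ and $p=\Log\hat p$. Suppose that $f$ sends no
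vertex to $p$, and that the morphisms near $f$ passing through $p$ all lie in
$\Lambda$. Then $\tau_{\hat p}$ has weight $w_p$ along $\Lambda$.
\end{lemma}
\begin{proof}
If $D_{\hat p}(\xi)=0$, then the morphism $\Log\xi$ passes through $p$ by
\eqref{retract}. By Kapranov's theorem, $\tau_{\hat p}$ has some weight $w$
along $\Lambda$, and $w=0=w_p$ if $p\notin f(C)$.

Suppose that $p\in f(C)$. An edge $e$ through $p$, with a vertex $v$, gives
the equation $\det(u_e,f'(v)-p)=0$ for the elements $f'$ of $\Lambda$. Its
linear part is primitive, as one sees on translations, so its left-hand side
is $\pm\ell$. In particular all these edges have the same direction
$\pm(u_1,u_2)$. We assume $u_1\ne0$, the case $u_2\ne0$ being symmetric.

Fix $\xi$ over $f$, multiply $A_2$ by $s$, and put $t=\log|s|$. Along this
line $\ell=\pm u_1t$, so the slope of $\tau_{\hat p}$ jumps by $w|u_1|$ at
$t=0$. On the other hand, up to a factor independent of $s$,
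\[
D_{\hat p}=\prod_\zeta\Bigl(s\,\frac{X_2(\zeta)}{X_0(\zeta)}-y\Bigr),
\]
where $\zeta$ runs over the $d$ roots of $X_1-xX_0$, with multiplicity. So the
jump is the number of these roots with $\Log\phi(\zeta)=p$, that is, with
$B_\zeta\in f^{-1}(p)$.

Let $B=B(c_j,\rho)$ be a point of $f^{-1}(p)$, on an edge $e$. As $B$ is not a
vertex, $B_\zeta=B$ is equivalent to $|\zeta-c_j|=\rho$. The number of such
roots is the jump at $B$ of the slope of $\log|X_1-xX_0|$ along $e$. The
functions $\log|X_1|$ and $\log|xX_0|$ are affine on $e$, agree at $B$, and
have slopes differing by $w_e|u_1|\neq0$. So $\log|X_1-xX_0|$ is their
maximum, and its slope jumps by $w_e|u_1|$. Summing over $f^{-1}(p)$ gives
$w|u_1|=w_p|u_1|$.
\end{proof}

\subsection{The product formula}
Let $F=\sum a_mT^m$ be the equation of a non-singular curve of degree
$\delta$, in the variables $T=(T_0,T_1,T_2)$. Suppose that the numbers
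$\gamma_m=\log|a_m|$ define a non-singular tropical cycle $L$. Choose pairwise
distinct numbers $\theta_m\in\CC$, and put
\[
\tilde F=\sum\theta_ma_mT^m,\qquad P=F(X),\qquad\tilde P=\tilde F(X).
\]
We shall compare the derivative $P'$ with $\tilde P$. The advantage of
$\tilde P$ is that its resultant with $P$ splits into point conditions.

\begin{lemma}\label{split}
There are points $\hat\eta\in(K^*)^2$ with $\Log\hat\eta=\eta$, one for each
vertex $\eta$ of $L$, and a constant $\kappa\in K^*$, such that for all
$X\in V$
\[ \Res(P,\tilde P)=\kappa\prod_{\eta\in\Ve(L)}D_{\hat\eta}(X). \]
\end{lemma}
\begin{proof}
Given a vertex $\eta$, rescale the coordinates so that $\eta=0$, and divide
$F$ and $\tilde F$ by a largest coefficient of $F$. They reduce to
$Y+Y'+Y''$ and $\theta Y+\theta'Y'+\theta''Y''$, where $Y,Y',Y''$ are
monomials such that $Y'/Y$ and $Y''/Y$ are coordinates on $(\CC^*)^2$. These
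reductions have a single common zero, which is simple, namely
$[Y:Y':Y'']=[\theta'-\theta'':\theta''-\theta:\theta-\theta']$. Hensel's lemma
gives a common zero $\hat\eta$ of $F$ and $\tilde F$ over $\eta$. The form $F$
is irreducible and does not divide $\tilde F$, so by B\'ezout's theorem these
$\delta^2$ points are all their common zeros in $\PP^2$.

Thus $\Res(P,\tilde P)$ vanishes exactly when $X$ sends some non-zero vector
of $K^2$ into one of the lines $K\cdot(1,\hat\eta)\subset K^3$, that is,
exactly when some $D_{\hat\eta}$ vanishes. Each $D_{\hat\eta}$ is irreducible,
being a resultant composed with a linear surjection, and their zero sets are
distinct. So their product divides $\Res(P,\tilde P)$. Both are homogeneous of
degree $2d\delta^2$ in $X$.
\end{proof}

In the next lemma, the tropicalization need not be trivalent or minimal.

\begin{lemma}\label{transverse}
Suppose that $X$ has $3d$ distinct punctures, and that its tropicalization $f$
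is not pretangent to $L$.
\begin{enumerate}
\item For each vertex $v$ and each puncture $c_j$, we have
\[
|P|_v=\max_m|a_mX^m|_v\qquad\text{and}\qquad
|P(c_j)|=\max_m|a_mX^m(c_j)|\ne0.
\]
\item For each root $\zeta$ of $P$, we have
$\rho_\zeta\,|P'(\zeta)|=|\tilde P(\zeta)|\ne0$.
\end{enumerate}
In particular $D_F(X)\ne0$.
\end{lemma}
\begin{proof}
For $B\in C$, the largest of the numbers $|a_mX^m|_B$ correspond to the terms
of \eqref{troppol} which are maximal at $f(B)$. At a vertex there is only one,
which gives the first equality.

Let $B$ go to infinity along the end $j$, and divide all norms by
$\rho^{d\delta}$ if $j=0$. Then $|X^m|_B$ is eventually equal to $|X^m(c_j)|$
if this is non-zero, and tends to $0$ otherwise. So the largest of the numbers
$|a_mX^m(c_j)|$ correspond to the terms of \eqref{troppol} which are maximal
far out on this end. By Remark \ref{overlap} there is only one. This proves
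(1).

By (1), a root $\zeta$ of $P$ is not a puncture. Put $B=B_\zeta$ and
$Y_m=a_mX^m(\zeta)$. Since $\sum Y_m=0$, the maximum of the $|Y_m|$ is
attained at least twice, so $f(B)\in L$ by \eqref{retract}. Hence $B$ is not a
vertex of $C$, and $f(B)$ is not a vertex of $L$. Exactly two terms $Y_{m'}$
and $Y_{m''}$ are therefore largest, and $Y_{m''}/Y_{m'}$ reduces to $-1$. Let
$n_m$ be the number of roots of $X^m$ in $B$, which is the slope of
$\log|X^m|$ at $B$. We have $n_{m'}\ne n_{m''}$, for otherwise $f$ would send
a neighborhood of $B$ into $L$.

Choose a puncture $c\in B$, so that $|\zeta-c|=\rho_\zeta$. As $B$ is not a
vertex, the punctures in $B$ are at distance less than $\rho_\zeta$ from $c$.
So $(\zeta-c)/(\zeta-c_j)$ reduces to $1$ if $c_j\in B$, and to $0$ otherwise.
Taking the logarithmic derivative of each $X^m$, we get
\[
(\zeta-c)P'(\zeta)=\sum_m\beta_mY_m,\qquad
\text{where $\beta_m\in R$ reduces to $n_m$.}
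\]
Thus $(\zeta-c)P'(\zeta)/Y_{m'}$ reduces to $n_{m'}-n_{m''}\ne0$, while
$\tilde P(\zeta)/Y_{m'}$ reduces to $\theta_{m'}-\theta_{m''}\ne0$. Both sides
of (2) are equal to $|Y_{m'}|$.
\end{proof}

\begin{prop}[Product formula]\label{product}
If $\Log\xi\in\M_\alpha$ is not pretangent to $L$, then
\[
|D_F(\xi)|=|\kappa|\prod_{\eta\in\Ve(L)}|D_{\hat\eta}(\xi)|\;\cdot
\prod_{v\in\Ve(C)}|P|_v\;\cdot\;\prod_{j=0}^n|P(c_j)|^{-1}.
\]
\end{prop}
\begin{proof}
Put $\nu=d\delta$, and let $\zeta$ run over the $\nu$ roots of $P$. The
leading coefficient of $P$ is $P(c_0)\neq0$, so
\[
\Disc P=\pm P(c_0)^{\nu-2}\prod_\zeta P'(\zeta),\qquad
\Res(P,\tilde P)=P(c_0)^{\nu}\prod_\zeta\tilde P(\zeta).
\]
By Lemma \ref{transverse},
\begin{equation}\label{discres}
|\Disc P|=|\Res(P,\tilde P)|\cdot|P(c_0)|^{-2}\prod_\zeta\rho_\zeta^{-1}.
\end{equation}

With the numbering of Section \ref{sec:chart}, the punctures contained in any
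disk have consecutive indices. So the sequence
$|\zeta-c_1|,\ldots,|\zeta-c_n|$ is first non-increasing and then
non-decreasing. The maxima of two consecutive terms thus reproduce all its
terms except one smallest term $\rho_\zeta$. Since
$\max(|\zeta-c_j|,|\zeta-c_{j+1}|)=|z-\zeta|_{v_j}$, this reads
\[
\rho_\zeta^{-1}=\prod_{j=1}^{n-1}|z-\zeta|_{v_j}\;\cdot\;
\prod_{j=1}^n|\zeta-c_j|^{-1}.
\]
Taking the product over $\zeta$, we obtain
\[
\prod_\zeta\rho_\zeta^{-1}=|P(c_0)|\prod_{v\in\Ve(C)}|P|_v\;\cdot\;
\prod_{j=1}^n|P(c_j)|^{-1}.
\]
It remains to substitute this and Lemma \ref{split} in \eqref{discres}.
\end{proof}

\begin{cor}\label{curve}
Let $(\cP,\cL)$ be generic, with $L\in\cL$ and $f\in\ST$. Then $\tau_F$ has
weight $w_L$ along $\Lambda_L$.
\end{cor}
\begin{proof}
Put $G_v=\max_m\log|a_mX^m|_v$ and $G_j=\max_m\log|a_mX^m(c_j)|$. By Lemma
\ref{chart}, these are maxima of affine functions on $\M_\alpha$ with integral
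linear parts. By (G2), the morphisms near $f$ and outside $\Lambda_L$ are not
pretangent to $L$. By Lemma \ref{transverse} and \eqref{retract}, neither
$D_F$ nor any $D_{\hat\eta}$ vanishes over them. So Kapranov's theorem,
Proposition \ref{product} and Lemma \ref{transverse}(1) give
\[
\tau_F=\log|\kappa|+\sum_{\eta\in\Ve(L)}\tau_{\hat\eta}
+\sum_{v\in\Ve(C)}G_v-\sum_{j=0}^nG_j
\]
at these morphisms. By continuity this holds in a neighborhood of $f$.

A morphism passing through $\eta$ is pretangent to $L$. So by (G1), (G2) and
Lemma \ref{point}, $\tau_{\hat\eta}$ has weight $w_\eta$ along $\Lambda_L$.

If $f(v)\notin L$, one term of $G_v$ is maximal at $f$, and $G_v$ has weight
$0$. If $f(v)\in L$, then by (G1) exactly two terms $m$ and $m'$ are maximal.
On translations, the linear part of their difference is the primitive vector
$(m_1-m'_1,m_2-m'_2)$, so this linear part is primitive. Where the difference
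vanishes near $f$, the vertex $v$ is still sent into $L$, so the morphism lies
in $\Lambda_L$. The difference is therefore $\pm\ell_L$, and $G_v$ has weight
$1$.

As in the proof of Lemma \ref{transverse}, the maximal terms of $G_j$ are the
terms of \eqref{troppol} which are maximal far out on the end $j$. The same
argument, with Remark \ref{overlap}, shows that $G_j$ has weight $1$ if this
end is sent into $L$ from some point on, and weight $0$ otherwise.

The total weight is $\sum_\eta w_\eta+\mu-\lambda$, which is \eqref{wL}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:end}
Lift each $p\in\cP$ to a point $\hat p$ with $\Log\hat p=p$, and each
$L\in\cL$ to a form $\hat L=F$ with $\log|a_m|=\gamma_m$. The possible lifts
form a product of infinite subsets of $K$, which is Zariski dense. So we may
take the lifted configuration general. By Proposition \ref{alggen}, it has
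exactly $N_{d,0}(k;d_1,\ldots,d_{n-k})$ solutions $\phi$ up to isomorphism.
Each has $3d$ distinct punctures and no non-trivial automorphism.

\vspace{1ex}\noindent
\emph{Every solution has its tropicalization in $\ST$.} The tropicalization
passes through $\cP$ by \eqref{retract}, and is pretangent to the cycles of
$\cL$ by Lemma \ref{transverse}. Collapsing its contracted edges gives an
element of $\ST$. A collapsed edge would produce a vertex of valence at least
$4$, contrary to (G1). So no edge is contracted.

\vspace{1ex}\noindent
\emph{Each $f\in\ST$ is the tropicalization of $\mu_{(\cP,\cL)}(f)$
solutions.} Let $N_f$ be the number of these solutions. By Lemma \ref{chart},
the $n$ polynomials $D_{\hat q}(\xi)$ have $|\Aut(f)|\,N_f$ common zeros in
$\Log^{-1}(f)$. These zeros are simple by Proposition \ref{alggen}. Indeed,
the $3d$ roots and three scalar factors are local coordinates on $V$. The
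family of Section \ref{sec:chart} is obtained by fixing three roots and one
factor, so it is transverse to the $GL_2$-orbit of a solution, along which all
$D_{\hat q}$ vanish.

Rescale the variables $\xi$ so that $f$ becomes the origin, and divide each
$D_{\hat q}$ by one of its largest coefficients. Its reduction then consists
of the monomials which are maximal in $\tau_{\hat q}$ at $f$. By Lemma
\ref{point} and Corollary \ref{curve}, $\tau_{\hat q}$ is near $f$ the sum of
an affine function and $w_q\max(0,\ell_q)$. So $w_q\ge0$, and the convex hull
of the exponents of these monomials is a translate of the segment
$[0,w_q\omega_q]$. Up to a monomial factor, the reduction is therefore
$Q_q(\xi^{\omega_q})$, where $Q_q$ is a complex polynomial in one variable, of
degree $w_q$, with $Q_q(0)\ne0$.

By (G3), the map $\xi\mapsto(\xi^{\omega_q})_q$ is an unramified covering of
$(\CC^*)^n$ of degree $|\det(\omega_q)|$. So the reductions have
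$|\det(\omega_q)|\prod_qw_q$ common zeros, counted with multiplicity. Hensel's
lemma gives
\[ |\Aut(f)|\,N_f=|\det(\omega_q)|\prod_{q\in\cP\cup\cL}w_q , \]
that is, $N_f=\mu_{(\cP,\cL)}(f)$. Summing over $f\in\ST$ proves the theorem.
\qed

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} B.~Bertrand, E.~Brugall\'e and G.~Mikhalkin,
\emph{Genus 0 characteristic numbers of the tropical projective plane},
Compos. Math. 150 (2014); arXiv:1105.2004.

\bibitem[BM]{BM} T.~Blomme and H.~Markwig,
\emph{Tropical descendant invariants with line constraints},
arXiv:2212.06603.

\bibitem[EGA]{EGA} A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4,
Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[Est]{Est} A.~Esterov,
\emph{Characteristic classes of affine varieties and Pl\"ucker formulas for
affine morphisms}, arXiv:1305.3234.

\bibitem[GKP]{GKP} T.~Graber, J.~Kock and R.~Pandharipande,
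\emph{Descendant invariants and characteristic numbers},
Amer. J. Math. 124 (2002), 611--647.

\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[Gro]{Gro} A.~Gross,
\emph{Correspondence theorems via tropicalizations of moduli spaces},
arXiv:1406.1999.

\bibitem[IL]{IL} N.~Ilten and Y.~Len,
\emph{Projective duals to algebraic and tropical hypersurfaces},
arXiv:1803.08912.

\bibitem[Mik]{Mik} G.~Mikhalkin,
\emph{Enumerative tropical algebraic geometry in $\RR^2$},
J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[MR]{MR} T.~Mandel and H.~Ruddat,
\emph{Descendant log Gromov--Witten invariants for toric varieties and
tropical curves}, arXiv:1612.02402.

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels,
\emph{Introduction to tropical geometry},
Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

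\bibitem[NS]{NS} T.~Nishinou and B.~Siebert,
\emph{Toric degenerations of toric varieties and tropical curves},
Duke Math. J. 135 (2006), 1--51.

\bibitem[OP]{OP} B.~Osserman and S.~Payne,
\emph{Lifting tropical intersections}, arXiv:1007.1314.

\bibitem[Pan]{Pan} R.~Pandharipande,
\emph{Intersections of $\mathbb Q$-divisors on Kontsevich's moduli space
$\overline M_{0,n}(\PP^r,d)$ and enumerative geometry},
Trans. Amer. Math. Soc. 351 (1999), 1481--1505.

\bibitem[Rab]{Rab} J.~Rabinoff,
\emph{Tropical analytic geometry, Newton polygons, and tropical
intersections}, arXiv:1007.2665.

\bibitem[RST]{RST} J.~Richter-Gebert, B.~Sturmfels and T.~Theobald,
\emph{First steps in tropical geometry},
Contemp. Math. 377 (2005), 289--317.

\bibitem[Spe]{Spe} D.~Speyer,
\emph{Parameterizing tropical curves I: curves of genus zero and one},
Algebra Number Theory 8 (2014), 963--998.

\bibitem[SS]{SS} E.~Shustin and U.~Sinichkin,
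\emph{Refined tropical invariants and characteristic numbers},
arXiv:2408.08420.

\bibitem[Tyo]{Tyo} I.~Tyomkin,
\emph{Enumeration of rational curves with cross-ratio constraints},
arXiv:1509.07453.

\end{thebibliography}
\end{document}
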